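\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{On the Erd\H{o}s--P\'osa property for rooted topological minors\\ in digraphs of bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study packing and hitting of topological minors in digraphs of bounded independence number, a class that contains all tournaments. For every digraph $D$ of independence number at most $\alpha$ and every $k\geq 2$, we prove two statements.
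\begin{itemize}
\item Let $\Ff$ be an arbitrary family of digraphs, each with at most $h$ vertices and arcs in total, whose vertices are vertices of $D$. Then $D$ has $k$ vertex-disjoint subdivisions of members of $\Ff$ with the branch vertices in their prescribed positions, or $\Oh_{\alpha,h}(k\log^2k)$ vertices meet all such subdivisions.
\item For every digraph $H$, either $D$ has $k$ vertex-disjoint topological minor copies of $H$, or $\Oh_{\alpha,H}(k\log k)$ vertices meet all of them.
\end{itemize}
The first statement includes an approximate Menger theorem for arbitrary sets of terminal pairs, and it appears to be new even for tournaments. The second extends a theorem of Bo\.zyk and Pilipczuk [DMTCS~'22] beyond tournaments, in a direction proposed by Raymond [DMTCS~'18].
\end{abstract}

\section{Introduction}

Given a family of subgraphs of a graph, one may ask how many members can be chosen pairwise vertex-disjoint, and how few vertices suffice to meet all members. The second number is at least the first. The family has the \emph{Erd\H{o}s--P\'osa property} when the second is also bounded by a function of the first. The model case is Menger's theorem, where the two numbers are equal for the paths from one vertex set to another. This is fragile: as soon as we prescribe which source has to be joined to which sink, no bounding function exists, even in planar graphs.

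Erd\H{o}s and P\'osa~\cite{EP} established the property for cycles, and Robertson and Seymour~\cite{RS} showed that it holds for the minor models of $H$ exactly when $H$ is planar. For topological minors of an arbitrary undirected graph, Liu~\cite{Liu} obtained a relaxed version in which every vertex may be used twice. In digraphs, the property holds for directed cycles, by Reed et al.~\cite{RRST}. Among strongly connected digraphs $H$, it holds only for those that appear in a cylindrical wall, by Amiri et al.~\cite{AKKW}; see~\cite{CILNS} for polynomial bounds. A theorem covering all $H$ must therefore restrict the host digraph. Tournaments are the best understood hosts, thanks to the structure theory of Fradkin and Seymour~\cite{FS13} and of Fomin and Pilipczuk~\cite{FoPi}. Extending results on tournaments to digraphs of bounded independence number is a recurring goal in this area~\cite{CSS,FS15,KKT}.

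\paragraph*{Our contribution.} We show that in digraphs of bounded independence number, the Erd\H{o}s--P\'osa property holds for \emph{every} family of topological minors of bounded size, no matter how the positions of the branch vertices are constrained. Write $\|H\|$ for the total number of vertices and arcs of $H$, and $\alpha(D)$ for the largest size of a set of pairwise non-adjacent vertices of $D$. Tournaments have $\alpha(D)=1$.

\begin{definition}
A \emph{pattern} in a digraph $D$ is a nonempty digraph $H$ with $V(H)\subseteq V(D)$; its arcs need not be arcs of $D$. A \emph{rooted copy} of $H$ is a subgraph of $D$ obtained from $H$ by replacing every arc $(u,v)$ with a directed $u$--$v$ path, where the paths are internally disjoint and have no internal vertex in $V(H)$.
\end{definition}

An ordinary topological minor copy of $H$ is a rooted copy of some pattern isomorphic to $H$. For ordinary copies, the following two results are the closest to ours. A digraph is \emph{$s$-semicomplete} if each vertex has at most $s$ non-neighbors.

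\begin{theorem}[Raymond~\cite{R18}]
For every $s$ and every strongly connected digraph $H$, the topological minor copies of $H$ have the Erd\H{o}s--P\'osa property in $s$-semicomplete digraphs.
\end{theorem}

\begin{theorem}[Bo\.zyk and Pilipczuk~\cite{BP}]\label{thm:bp}
For every digraph $H$, the topological minor copies of $H$ have the Erd\H{o}s--P\'osa property in tournaments, with a bounding function in $\Oh_H(k\log k)$.
\end{theorem}

Raymond~\cite{R18} proposed extending such results to wider classes of hosts. We widen both the class of hosts and the class of objects that are packed.

\begin{theorem}\label{thm:rooted}
Let $D$ be a digraph with $\alpha(D)\leq\alpha$, let $\Ff$ be any family of patterns in $D$ with $\|H\|\leq h$ for all $H\in\Ff$, and let $k\geq2$. Then $D$ contains $k$ vertex-disjoint rooted copies of members of $\Ff$, or a set of $\Oh_{\alpha,h}(k\log^2k)$ vertices meets every rooted copy of every member of $\Ff$.
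\end{theorem}

\begin{theorem}\label{thm:unrooted}
Let $H$ be a digraph, let $D$ be a digraph with $\alpha(D)\leq\alpha$, and let $k\geq2$. Then $D$ contains $k$ vertex-disjoint topological minor copies of $H$, or a set of $\Oh_{\alpha,H}(k\log k)$ vertices meets all of them.
\end{theorem}

The constant in Theorem~\ref{thm:rooted} does not depend on the number of patterns. The theorem applies, for example, to cycles that visit several prescribed vertex sets, and to subdivisions whose branch vertices come from prescribed lists. It also applies to butterfly minors of any $H$, because a minimal butterfly model is a subdivision of a digraph of size $\Oh(\|H\|)$. Taking the patterns to be single arcs gives the following.

\begin{corollary}\label{cor:menger}
Let $D$ be a digraph with $\alpha(D)\leq\alpha$, let $R$ be any set of ordered pairs of distinct vertices, and let $k\geq 2$. Then some $k$ pairs of $R$ can be joined by vertex-disjoint paths, or one can delete $\Oh_\alpha(k\log^2k)$ vertices so that no pair of $R$ is joined by a path.
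\end{corollary}

Some restriction on $D$ is needed already here. Draw $n$ segments in general position across a disk so that every two cross, make their ends and crossings into vertices, and direct each segment from one end to the other. Let $R$ consist of the $n$ pairs of ends. By planarity no two pairs can be joined disjointly, while $n/2$ vertices are needed to meet all the segments. Moreover, a class of digraphs closed under deleting vertices and adding arcs either has bounded independence number or contains every digraph. So among such classes, our theorems cover all but the class of all digraphs, where they fail.

The proofs in~\cite{BP,R18} begin by showing that a host without a large packing has small pathwidth. For rooted copies this is false, and we use no width parameter. Our main tool is a routing lemma (Lemma~\ref{lem:routing}): if small separators cannot cut off much weight from a weighted digraph, then outside a set of small weight, any linear number of terminal pairs can be linked. It is easy to find many paths into a dense part of the digraph and many paths out of it. The difficulty is that the two families may cross. We arrange that they cross only in a set of smaller independence number, which allows an induction on $\alpha$. We then use the routing lemma twice, to round a fractional packing and to round a fractional hitting set.

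Several ideas come from earlier work. The routing lemma is a relative of the theorem that highly connected tournaments are highly linked, due to Thomassen~\cite{Tho} and, with a linear bound, to Pokrovskiy~\cite{Pok}. Its dense part is modelled on the triples of~\cite{FS13}. Passing through the fractional problem follows Alon~\cite{Alon}, and Lemma~\ref{lem:decomp} is a simple form of the well-linked decompositions of~\cite{CE,CKS}.

Both of our bounds are optimal up to the logarithmic factors, and we do not know whether these factors can be removed. We do not treat immersions here; the arc-disjoint analogue of Theorem~\ref{thm:rooted} remains open.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$, and $\log$ is the binary logarithm. Digraphs are finite and have no loops or parallel arcs, but two opposite arcs are allowed. Paths are directed and may consist of one vertex. \emph{Disjoint} always means vertex-disjoint. The sets $N^+[v]$ and $N^-[v]$ consist of $v$ and its out-neighbors, respectively in-neighbors. A \emph{weighting} of $D$ is a function $\mu\colon V(D)\to\mathbb{R}_{\geq0}$. The weight of a set or a subgraph is the sum of the weights of its vertices.

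\paragraph*{Linkages.} A \emph{linkage} is a set of disjoint paths. It is an \emph{$A$--$B$ linkage} if all its paths start in $A$ and end in $B$. A \emph{request} is a nonempty set of pairs $(s_i,t_i)$ of vertices, called \emph{terminals}, such that the sets $\{s_i,t_i\}$ are disjoint; we allow $s_i=t_i$. A \emph{solution} of the request is a linkage consisting of an $s_i$--$t_i$ path for each $i$. Two solutions of the same request are \emph{reroutings} of each other. A family of nonempty linkages is \emph{closed} if it contains all reroutings of its members.

\begin{observation}\label{obs:closed}
Let $\Ff$ be a family of patterns in $D$ with $\|H\|\leq h$ for all $H\in\Ff$. There is a closed family $\Ll$ of linkages, each with at most $h$ paths, whose members have exactly the same vertex sets as the rooted copies of members of $\Ff$.
\end{observation}
\begin{proof}
From each rooted copy of each $H\in\Ff$, delete the arcs incident with $V(H)$. What remains is a linkage with at most $\|H\|$ paths. Adding the deleted arcs to any rerouting of it gives a rooted copy of $H$ again.
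\end{proof}

For a family $\Ll$ of linkages, $\nu(\Ll)$ is the maximum number of disjoint members, and $\tau(\Ll)$ is the minimum size of a vertex set meeting all members. A \emph{fractional hitting set} is a weighting in which every member has weight at least $1$, and $\tau^*(\Ll)$ is the minimum total weight of one. By linear programming duality, $\tau^*(\Ll)$ is also the maximum value $\sum_Mx_M$ of a \emph{fractional packing}: an assignment of reals $x_M\geq0$ to the members such that, for each vertex, those containing it sum to at most $1$.

\paragraph*{Strong paths.} A path $P$ in $D$ is \emph{strong} if $D[V(P)]$ is strongly connected. A strong path that avoids a set $S$ lies in a single strong component of $D-S$.

\begin{lemma}\label{lem:pieces}
Let $\alpha(D)\leq\alpha$ and let $P$ be an $s$--$t$ path. Then $D[V(P)]$ contains an $s$--$t$ path that splits into at most $2\alpha$ disjoint strong subpaths, called its \emph{pieces}.
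\end{lemma}
\begin{proof}
Let $P'$ be a shortest $s$--$t$ path in $D[V(P)]$. The strong components of $D[V(P')]$ occupy consecutive subpaths $C_1,\ldots,C_m$ of $P'$. No arc goes from a later one to an earlier one. As $P'$ is shortest, no arc goes from $C_i$ to $C_j$ for $j\geq i+2$. Taking one vertex from each of $C_1,C_3,\ldots$ gives an independent set, so $m\leq2\alpha$.
\end{proof}

\paragraph*{Unbreakability.} Let $\gamma\in(0,1]$ and $\delta\in(0,1)$. A digraph $C$ with a weighting $\mu$ of positive total weight is \emph{$(\gamma,\delta)$-unbreakable} if for every set $S$ of at most $\gamma\mu(C)$ vertices, $C-S$ has a strong component of weight more than $(1-\delta)\mu(C)$.

\begin{lemma}\label{lem:decomp}
Let $\mu(D)\leq N$ and $0<m\leq N$. There is a set $S$ of at most $\gamma N(1+\delta^{-1}\ln(N/m))$ vertices such that every strong component of $D-S$ of weight more than $m$ is $(\gamma,\delta)$-unbreakable.
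\end{lemma}
\begin{proof}
Proceed in rounds. In each round, from every strong component of weight more than $m$ that is not $(\gamma,\delta)$-unbreakable, delete a set witnessing this. One round deletes at most $\gamma N$ vertices. A component treated in round $j$ has weight at most $(1-\delta)^{j-1}N$, so there are at most $1+\delta^{-1}\ln(N/m)$ rounds.
\end{proof}

\paragraph*{Havens.} We use a variant of the havens of Johnson et al.~\cite{JRST}. A \emph{haven of order $q$} in $D$ assigns to every set $S$ of at most $q$ vertices a strong component $\beta(S)$ of $D-S$, so that any two assigned components intersect. It follows that $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$.

Let $\Gamma(S)$ consist of $S$ and all vertices that cannot reach $\beta(S)$ in $D-S$. A set $X$ is \emph{free} if $|X\cap\Gamma(S)|\leq|S|$ for all $S$ with $|S|\leq q$. It is \emph{anchored} if it is free both in $D$ and in the digraph obtained by reversing all arcs, in which $\beta$ is also a haven. The empty set is anchored. If $X$ is anchored, then
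\begin{equation}\label{eq:anchored}
|X\setminus\beta(S)|\leq2|S|\qquad\text{for all $S$ with $|S|\leq q$.}
\end{equation}

\begin{lemma}\label{lem:anchored}
Let $X$ be anchored and $2|X|\leq q$. There is a set $S_X$ of at most $2|X|$ vertices such that $\beta(S_X)\cap X=\varnothing$ and $X\cup\{v\}$ is anchored for every $v\in\beta(S_X)$.
\end{lemma}
\begin{proof}
Among the sets $S$ with $|S|\leq|X|$ and $X\subseteq\Gamma(S)$, of which $X$ is one, choose $S_1$ with $\Gamma(S_1)$ maximal. We show that $X\cup\{v\}$ is free for all $v\in\beta(S_1)$. The union of $S_1$ with the analogous set for the reversed digraph then serves as $S_X$.

Suppose that $X\cup\{v\}$ is not free. Then there is $S_2$ with $v\in\Gamma(S_2)$ and $|X\cap\Gamma(S_2)|=|S_2|$. Put $\Gamma_i=\Gamma(S_i)$ and $O_i=\Gamma_i\setminus S_i$, and note that all out-neighbors of $O_i$ lie in $\Gamma_i$. Let
\[S^\cup=(\Gamma_1\cup\Gamma_2)\setminus(O_1\cup O_2)\qquad\text{and}\qquad S^\cap=(\Gamma_1\cap\Gamma_2)\setminus(O_1\cap O_2).\]
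Both are subsets of $S_1\cup S_2$, and $|S^\cup|+|S^\cap|=|S_1|+|S_2|$. No path of $D-S^\cup$ leaves $O_1\cup O_2$, while $\beta(S^\cup)$ contains $\beta(S_1\cup S_2)$, which is disjoint from $\Gamma_1\cup\Gamma_2$. Hence $\Gamma(S^\cup)\supseteq\Gamma_1\cup\Gamma_2$, and in the same way $\Gamma(S^\cap)\supseteq\Gamma_1\cap\Gamma_2$. Since $X$ is free, $|S^\cap|\geq|X\cap\Gamma_1\cap\Gamma_2|=|S_2|$. So $|S^\cup|\leq|S_1|$. But $\Gamma(S^\cup)\supseteq\Gamma_1\cup\{v\}$, contrary to the choice of $S_1$.
\end{proof}

\section{Routing in unbreakable digraphs}\label{sec:routing}

The goal of this section is to prove the following two lemmas, by a joint induction on $\alpha$.

\begin{lemma}\label{lem:routing}
For all $\alpha\geq1$ and $\eps\in(0,1)$ there are $\delta,c\in(0,1)$ with the following property. Let $D$ be a digraph with $\alpha(D)\leq\alpha$, and let $\mu\colon V(D)\to[0,1]$ have total weight $N>0$. Suppose that $D$ is $(\gamma,\delta)$-unbreakable for some $\gamma\in(0,1]$. Then there is a set $E$ with $\mu(E)\leq\eps N$ such that every request with at most $c\gamma N$ pairs and no terminal in $E$ has a solution.
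\end{lemma}

\begin{lemma}\label{lem:untangle}
For all $\alpha\geq0$ and $h\geq1$ there is a positive integer $K=K(\alpha,h)$ with the following property. Let $\alpha(D)\leq\alpha$ and $p\geq1$, and suppose that $D$ has an $A_i$--$B_i$ linkage of size $Kp$ for each $i\in[h]$. Then it has $A_i$--$B_i$ linkages of size $p$, for $i\in[h]$, that are pairwise disjoint.
\end{lemma}

We first show that every set of positive weight contains two heavy subsets joined by many short paths. In the next two lemmas, $\alpha\geq1$ and $D$ is a digraph with $\alpha(D)\leq\alpha$ and a weighting $\mu$.

\begin{lemma}\label{lem:degrees}
For $Q\subseteq V(D)$ and $t\geq0$, the vertices $v\in Q$ with $\mu(N^+[v]\cap Q)\leq t$ have total weight at most $2\alpha t$. The same holds for $N^-$.
\end{lemma}
\begin{proof}
Let $X$ be a set of such vertices with $\mu(X)>0$. We have
\[\sum_{v\in X}\mu(v)\,\mu(N^-[v]\cap X)=\sum_{v\in X}\mu(v)\,\mu(N^+[v]\cap X)\leq t\mu(X).\]
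So some $v\in X$ has weight at most $2t$ together with all its neighbors in $X$. Remove $v$ and these neighbors, and repeat. The selected vertices are independent, so after at most $\alpha$ steps no weight is left.
\end{proof}

We write $X\Rightarrow_\sigma Y$ if for all $u\in X$, $v\in Y$ and all sets $S$ with $\mu(S)\leq\sigma$, there is a $u$--$v$ path with at most two internal vertices, none of them in $S$.

\begin{lemma}\label{lem:links}
Let $\kappa=(8\alpha)^{-2\alpha}$. Every set $U$ of positive weight has subsets $U^+$ and $U^-$, each of weight at least $\kappa\mu(U)$, such that $U^+\Rightarrow_{\kappa\mu(U)}U^-$.
\end{lemma}
\begin{proof}
Let $\theta=1/(8\alpha)$. Call a pair $(Q,P)$ of vertex sets \emph{dense} if for all $Q'\subseteq Q$ and $P'\subseteq P$ with $\mu(Q')\geq\theta\mu(Q)$ and $\mu(P')\geq\theta\mu(P)$, the sets $Q',P'$ intersect or some arc goes from $Q'$ to $P'$.

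We show by induction on $a=\alpha(D[U])$ that $U$ has subsets $Q,P$ of weight at least $\theta^{2a-1}\mu(U)$ that form a dense pair. If $(U,U)$ is dense, we are done. Otherwise there are disjoint $P,Q\subseteq U$ of weight at least $\theta\mu(U)$ with no arc from $P$ to $Q$. If $(Q,P)$ is dense, we are done again. Otherwise there are $Q'\subseteq Q$ and $P'\subseteq P$ of weight at least $\theta^2\mu(U)$ with no arc between them in either direction. Then $1\leq\alpha(D[Q'])\leq a-1$, and we apply induction to $Q'$.

For the resulting pair, let
\[U^+=\{u\in Q\colon\mu(N^+[u]\cap Q)>2\theta\mu(Q)\},\qquad U^-=\{v\in P\colon\mu(N^-[v]\cap P)>2\theta\mu(P)\}.\]
By Lemma~\ref{lem:degrees}, these sets carry at least half of the weight of $Q$ and $P$, respectively, which is at least $\kappa\mu(U)$. Let $u\in U^+$, $v\in U^-$ and $\mu(S)\leq\kappa\mu(U)$. Then $\mu(S)\leq\theta\min(\mu(Q),\mu(P))$, so density applies to $(N^+[u]\cap Q)\setminus S$ and $(N^-[v]\cap P)\setminus S$. This gives the required path.
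\end{proof}

For $\alpha=0$ the digraph is empty, so Lemma~\ref{lem:untangle} holds vacuously. We now fix $\alpha\geq1$ and carry out the two halves of the induction step.

\begin{proof}[Proof of Lemma~\ref{lem:routing} for $\alpha$, assuming Lemma~\ref{lem:untangle} for $\alpha-1$]
Put $\delta=\eps\kappa^2/2$, $r=\lfloor1/\delta\rfloor$ and $K=K(\alpha-1,2r)$. We write $\Rightarrow$ for $\Rightarrow_{\delta N}$, and call a set \emph{heavy} if it has weight at least $\delta N$. A strong component of weight more than $(1-\delta)N$ meets every heavy set. So by unbreakability and Menger's theorem,
\begin{equation}\label{eq:menger}
\text{for all heavy sets $A,B$ there is an $A$--$B$ linkage of size more than $\gamma N$.}
\end{equation}

Start with $U=V(D)$. While $\mu(U)>\eps N/2$, apply Lemma~\ref{lem:links} to $U$, record $U^-$, and remove $U^+$ from $U$. The sets $U^+$ and $U^-$ are always heavy, so there are at most $r$ steps. Repeating sets if necessary, we obtain heavy sets $A_1,\ldots,A_r$ such that every vertex $v$ outside a set of weight at most $\eps N/2$ satisfies $\{v\}\Rightarrow A_i$ for some $i$. Symmetrically, there are heavy sets $B_1,\ldots,B_r$ such that every vertex $v$ outside a set of weight at most $\eps N/2$ satisfies $B_i\Rightarrow\{v\}$ for some $i$. Let $E$ be the union of the two exceptional sets. Next, apply Lemma~\ref{lem:links} to $V(D)$, and then once more to the resulting set $U^-$. This gives heavy sets $X,Y,Z_0$ with
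\[Y\Rightarrow Z_0\qquad\text{and}\qquad Z_0\Rightarrow X.\]

Consider a request $(s_1,t_1),\ldots,(s_p,t_p)$ with no terminal in $E$ and with $p\leq c\gamma N$. Let
\[q=(2r+2)p,\qquad m=2Kq,\qquad n=(r^2+r+1)m+(4\alpha+2)p.\]
The ratio $n/p$ depends only on $\alpha$ and $\eps$. We can therefore choose $c$ so that
\[(2r+1)n\leq\gamma N\qquad\text{and}\qquad32\alpha p\leq\delta N.\]
As $|Z_0|\geq\mu(Z_0)\geq\delta N$, there is a set $Z\subseteq Z_0$ of $4\alpha p$ non-terminal vertices. Let $T$ consist of $Z$ and the terminals, so $|T|\leq(4\alpha+2)p$. By~\eqref{eq:menger}, fix an $X$--$Y$ linkage of size more than $\gamma N$, and call its paths \emph{lanes}.

\begin{claim}\label{clm:lanes}
There is a linkage of $rn$ paths ending in $Y$ that meets at most $rn$ lanes and splits into $r$ groups of size $n$, where the paths of the $i$th group start in $A_i$.
\end{claim}
\begin{clproof}
For each $i\in[r]$, temporarily add $n$ new vertices with arcs to all of $A_i$. By~\eqref{eq:menger}, fewer than $rn$ vertices cannot separate the new vertices from $Y$. So Menger's theorem gives a linkage ending in $Y$ with the required groups. Choose such a linkage with the fewest arcs that are not on lanes.

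Suppose it meets a lane $L$. Let $v$ be the last vertex of $L$ on the linkage, and let $P$ be the path containing $v$. If $P$ does not end at $v$, then the arc of $P$ leaving $v$ is on no lane. Following $L$ from $v$ instead would then give a better linkage. So every lane that is met contains the last vertex of one of the $rn$ paths.
\end{clproof}

We call these paths \emph{in-paths}. Symmetrically, there is a linkage of $rn$ \emph{out-paths} starting in $X$ that meets at most $rn$ lanes and splits into $r$ groups of size $n$, where the paths of the $i$th group end in $B_i$. At least $n-|T|\geq q$ lanes avoid $T$, the in-paths and the out-paths. We keep $q$ of them.

It remains to separate the in-paths from the out-paths. Call a vertex an \emph{entry} if it is in $Y$ or has at least $2p$ out-neighbors in $Z$. Call it an \emph{exit} if it is in $X$ or has at least $2p$ in-neighbors in $Z$. Discard the in-paths and out-paths that meet $T$, which leaves at least $(r^2+r+1)m$ paths in each group. Shorten every in-path so that it ends at its first entry, and every out-path so that it starts at its last exit. Now thin out the groups in three steps.
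\begin{itemize}[nosep]
\item Keep $(r+1)m$ in-paths in each group.
\item In each group of out-paths, keep $m$ paths that avoid the $r(r+1)m$ last vertices of these in-paths.
\item In each group of in-paths, keep $m$ paths that avoid the $rm$ first vertices of these out-paths.
\end{itemize}
Let $\Sigma$ be the set of vertices that lie both on a remaining in-path and on a remaining out-path.

\begin{claim}\label{clm:drop}
We have $\alpha(D[\Sigma])\leq\alpha-1$.
\end{claim}
\begin{clproof}
A vertex of $\Sigma$ is not last on its in-path and not first on its out-path, so it is neither an entry nor an exit. It lies outside $Z$ and has fewer than $4p$ neighbors in $Z$. Since $|Z|=4\alpha p$, any $\alpha$ vertices of $\Sigma$ have a common non-neighbor in $Z$. So they cannot be independent.
\end{clproof}

\begin{claim}\label{clm:disjoint}
Within the vertices of the remaining in-paths and out-paths, one can find, for every $i\in[r]$, $q$ paths from $A_i$ to entries and $q$ paths from exits to $B_i$, so that all $2rq$ paths are disjoint.
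\end{claim}
\begin{clproof}
If at least $Kq$ paths of a group avoid $\Sigma$, take $q$ of them. In every other group, at least $Kq$ paths meet $\Sigma$. Obtain $D'$ from $D[\Sigma]$ by adding the arc $(u,v)$ whenever $u,v$ are consecutive vertices of $\Sigma$ on an in-path or an out-path. By Claim~\ref{clm:drop}, $\alpha(D')\leq\alpha-1$. Each of these other groups yields a linkage of size $Kq$ in $D'$, from the first vertices of its paths in $\Sigma$ to their last vertices in $\Sigma$. By Lemma~\ref{lem:untangle}, we can choose $q$ paths between these two sets for every such group, all of them disjoint.

Lift the chosen paths to $D$. Replace each added arc by the segment that it represents. Then prepend the initial segment and append the final segment of the appropriate paths of the group. A vertex outside $\Sigma$ lies on at most one in-path or out-path, and hence in at most one segment. Each segment is attached to a vertex of $\Sigma$, so it is used at most once. The lifted paths are therefore disjoint from each other and from the paths taken at the start.
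\end{clproof}

Together with the lanes, we now have $2r+1$ groups of $q$ paths, all disjoint and avoiding $T$. Keep the $p$ lightest paths of each group. Their total weight is at most $(p/q)N\leq\delta N/2$. To each $j\in[p]$ assign three of these paths, never using a path twice:
\begin{itemize}[nosep]
\item a path $I_j$ from a set $A_i$ with $\{s_j\}\Rightarrow A_i$ to an entry;
\item a lane $L_j$;
\item a path $O_j$ from an exit to a set $B_{i'}$ with $B_{i'}\Rightarrow\{t_j\}$.
\end{itemize}
Greedily choose $2p$ distinct vertices $z_j,z'_j\in Z$, for $j\in[p]$, as follows. Unless $I_j$ ends in $Y$, let $z_j$ be an out-neighbor of its last vertex. Unless $O_j$ starts in $X$, let $z'_j$ be an in-neighbor of its first vertex. In the sequence
\[s_j,\ I_j,\ z_j,\ L_j,\ z'_j,\ O_j,\ t_j,\]
each of the six gaps is bridged by an arc or by an instance of the relation $\Rightarrow$. Fill the gaps one at a time, for all $j$, by paths with at most two internal vertices that avoid everything chosen so far. This is possible, because the set to be avoided has weight at most $\delta N/2+2p+2p+12p\leq\delta N$. We obtain disjoint walks from $s_j$ to $t_j$, and they contain a solution.
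\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:untangle} for $\alpha$, assuming Lemma~\ref{lem:routing} for $\alpha$]
Take $\delta$ and $c$ from Lemma~\ref{lem:routing} for $\eps=1/(16\alpha h)$. Put $\eta=1/(128\alpha h^{8\alpha+1})$, and choose $\gamma\in(0,1]$ with $4\alpha h\gamma\,(1+\delta^{-1}\ln(4\alpha h/\eta))\leq1/4$. Let $K=\lceil2\alpha h/(c\gamma\eta)\rceil$ and $n=Kp$. Note that $\eta n\geq1$ and $K\geq4h^{4\alpha}$.

Let $\Pp_1,\ldots,\Pp_h$ be the given linkages, each of size $n$. By Lemma~\ref{lem:pieces}, we may assume that each of their paths is split into at most $2\alpha$ pieces. Let $T$ be the set of all ends of pieces and let $\mu$ be its indicator function, so $\mu(D)\leq4\alpha hn$. Lemma~\ref{lem:decomp} gives a set $S$ with $|S|\leq n/4$ such that every strong component of $D-S$ of weight more than $\eta n$ is $(\gamma,\delta)$-unbreakable. Call these components \emph{large} and the others \emph{small}. Apply Lemma~\ref{lem:routing} to each large component, and let $E$ be the union of the exceptional sets. Then $|E\cap T|\leq n/4$. Discard all paths that meet $S\cup(E\cap T)$. Each $\Pp_i$ retains at least $n/2$ paths.

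A \emph{cell} is a small component or a single vertex of a large component. Give the cells independent, uniformly random colors from $[h]$. The \emph{cells of a path} are the at most $4\alpha$ cells that contain an end of one of its pieces. A retained path of $\Pp_i$ is \emph{lucky} if all its cells have color $i$. The expected number of lucky paths in $\Pp_i$ is at least $h^{-4\alpha}n/2$. A cell contains at most $\eta n$ vertices of $T$, so a path shares a cell with at most $4\alpha\eta n$ paths of $\Pp_i$, itself included. Hence the variance is at most $4\alpha\eta n^2$. By Chebyshev's inequality, $\Pp_i$ has fewer than $h^{-4\alpha}n/4$ lucky paths with probability at most $64\alpha\eta h^{8\alpha}=1/(2h)$. So for some coloring we can select $p$ lucky paths from every $\Pp_i$.

Consider the pieces of the selected paths. Those in a small component come from a single linkage, so they are disjoint. Those in a large component $C$ have pairwise disjoint sets of ends, which avoid $E$, and there are at most $2\alpha hp\leq c\gamma\mu(C)$ of them. By Lemma~\ref{lem:routing}, they can be replaced by disjoint paths in $C$ with the same ends. Doing so in all large components makes the selected paths disjoint.
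\end{proof}

This completes the induction, so Lemmas~\ref{lem:routing} and~\ref{lem:untangle} hold for all $\alpha$.

\section{Erd\H{o}s--P\'osa property for rooted topological minors}\label{sec:rooted}

We now turn to Theorem~\ref{thm:rooted}. Throughout the section, $D$ is a digraph with $\alpha(D)\leq\alpha$, and $\Ll$ is a nonempty closed family of linkages in $D$, each with at most $h$ paths. We write $\nu,\tau,\tau^*$ for its parameters, all of which are at least $1$, and we put $d=2\alpha h$.

Call a member of $\Ll$ \emph{tidy} if each of its paths splits into at most $2\alpha$ strong subpaths, and fix such a splitting. The at most $d$ resulting \emph{pieces} form a linkage. Lemma~\ref{lem:pieces} and the fact that $\Ll$ is closed give the following.

\begin{observation}\label{obs:tidy}
The vertex set of every member of $\Ll$ contains the vertex set of a tidy member. Every rerouting of the pieces of a tidy member has the same vertex set as some member of $\Ll$.
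\end{observation}

We first round a fractional packing.

\begin{lemma}\label{lem:packing}
We have $\tau^*\in\Oh_{\alpha,h}(\nu\log(2\nu))$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:tidy}, there is a fractional packing $x$ of value $\tau^*$ supported on tidy members. The \emph{mass} of a set of members is the sum of their values $x_M$. The \emph{ends} of a tidy member are the ends of its pieces. Let $\mu(v)$ be the mass of the members that have $v$ as an end. Then $\mu(v)\leq1$ and $\mu(D)\leq N$, where $N=2d\tau^*$.

Take $\delta$ and $c$ from Lemma~\ref{lem:routing} for $\eps=1/(8d)$, and put
\[\gamma=\frac{1}{8d\,(1+\delta^{-1}\ln N)}.\]
Lemma~\ref{lem:decomp} with $m=1$ gives a set $S$ with $|S|\leq\tau^*/4$. Call a strong component $C$ of $D-S$ \emph{large} if $c\gamma\mu(C)\geq2d$, and \emph{small} otherwise. Large components are $(\gamma,\delta)$-unbreakable. Let $E$ be the union of their exceptional sets from Lemma~\ref{lem:routing}, so $\mu(E)\leq\tau^*/4$. Call a tidy member \emph{good} if it avoids $S$ and has no end in $E$. The good members have mass at least $\tau^*/2$.

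Let $\Nn$ be an inclusion-wise maximal set of good members such that
\begin{itemize}[nosep]
\item no two members of $\Nn$ share an end;
\item no small component contains pieces of two members of $\Nn$; and
\item every large component $C$ contains at most $c\gamma\mu(C)$ pieces of members of $\Nn$.
\end{itemize}
By Lemma~\ref{lem:routing}, the pieces in each large component can be replaced by disjoint paths in that component with the same ends. By Observation~\ref{obs:tidy}, this yields $|\Nn|$ disjoint members of $\Ll$. Thus $|\Nn|\leq\nu$.

By maximality, every good member has an end in one of three sets. The first is the set of ends of members of $\Nn$, of weight at most $2d\nu$. The second is the union of the small components containing a piece from $\Nn$, of weight at most $d\nu\cdot2d/(c\gamma)$. The third is the union of the large components $C$ containing more than $c\gamma\mu(C)-d\geq c\gamma\mu(C)/2$ pieces from $\Nn$, of weight at most $2d\nu/(c\gamma)$. Therefore
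\[\tau^*/2\leq6d^2\nu/(c\gamma).\]
So $\tau^*\in\Oh_{\alpha,h}(\nu\log(2\tau^*))$, which implies the lemma.
\end{proof}

To round a fractional hitting set, we need to know that a haven of large order supplies light solutions to almost all requests.

\begin{lemma}\label{lem:light}
There is a positive integer $\lambda=\lambda(\alpha,d)$ with the following property. Let $G$ be a digraph with $\alpha(G)\leq\alpha$, let $w$ be a weighting with $w(G)\leq n$ for a positive integer $n$, and let $\beta$ be a haven of order $\lambda n$ in $G$. Then there is a set $S$ with $|S|\leq\lambda n$ such that every request with at most $d$ pairs and all terminals in $\beta(S)$ has a solution in $G$ of $w$-weight less than $1/d$.
\end{lemma}
\begin{proof}
Take $\delta$ and $c$ from Lemma~\ref{lem:routing} for $\eps=1/(4d)$. Put $\gamma=\delta/(8d)$, $b=\lceil2d^2/(c\gamma)\rceil$, $\lambda=4db$ and $\ell=bn$. Call a request with at most $d$ pairs \emph{bad} if it has no solution of $w$-weight less than $1/d$. Suppose that $\beta(S)$ contains the terminals of a bad request whenever $|S|\leq\lambda n$.

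We choose $\ell$ bad requests with disjoint sets of terminals, one at a time. List the terminals of each as a sequence of length $2d$, with repetitions if necessary. Let $X_e$ be the set of the $e$th terms of the sequences chosen so far. We keep all the sets $X_1,\ldots,X_{2d}$ anchored. To make a step, let $S$ be the union of the sets $S_{X_e}$ from Lemma~\ref{lem:anchored}, so that $|S|\leq4d\ell=\lambda n$, and take a bad request with terminals in $\beta(S)$. As $\beta(S)\subseteq\beta(S_{X_e})$ for all $e$, its terminals are new and every $X_e$ stays anchored.

Let $W$ be the set of all terminals of these requests, so $\ell\leq|W|\leq2d\ell$. If $|S|\leq\gamma|W|$, then~\eqref{eq:anchored} gives $|W\setminus\beta(S)|\leq4d|S|\leq\delta|W|/2$. So $G$ is $(\gamma,\delta)$-unbreakable with respect to the indicator function of $W$. The exceptional set from Lemma~\ref{lem:routing} contains at most $\eps|W|\leq\ell/2$ vertices of $W$. Hence at least $\ell/2\geq2dn$ of our requests avoid it. Any $2dn$ of these have at most $2d^2n\leq c\gamma|W|$ pairs in total, so they have disjoint solutions. The lightest of these solutions has $w$-weight at most $1/(2d)$, a contradiction.
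\end{proof}

\begin{lemma}\label{lem:hitting}
We have $\tau\in\Oh_{\alpha,h}(\tau^*\log(2\tau^*))$.
\end{lemma}
\begin{proof}
Let $w$ be a fractional hitting set with $w(D)=\tau^*$, and let $\Lambda=(d+1)^2\lambda$. All weights in this proof refer to $w$.

\begin{claim}\label{clm:recursion}
Let $j\geq0$ be an integer and let $C$ be an induced subgraph of $D$ with $w(C)<2^j/d$. There is a set $S\subseteq V(C)$ with $|S|\leq j\Lambda w(C)$ such that for each $a\in[d]$, every linkage of $a$ strong paths in $C-S$ has a rerouting in $C$ of weight less than $a/d$.
\end{claim}
\begin{clproof}
We use induction on $j$. If $w(C)<1/d$, take $S=\varnothing$. Otherwise $j\geq1$. Put $n=\lceil w(C)\rceil\leq(d+1)w(C)$ and $q=(d+1)\lambda n\leq\Lambda w(C)$.

Suppose first that for some set of at most $q$ vertices, all strong components left after deleting it from $C$ have weight at most $w(C)/2$. Let $S$ consist of this set and the sets given by induction for these components. Every strong path in $C-S$ lies in one component, and we reroute in each component separately.

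Otherwise, for every $S'$ with $|S'|\leq q$, the digraph $C-S'$ has a strong component $\beta(S')$ of weight more than $w(C)/2$. This defines a haven of order $q$ in $C$. We construct sets $\varnothing=S_0\subseteq S_1\subseteq\ldots\subseteq S_{d+1}$ with $|S_i|\leq i\lambda n$, and write $G_i=\beta(S_i)$. For $i\leq d$, the map $S'\mapsto\beta(S_i\cup S')$ is a haven of order $\lambda n$ in $G_i$. Obtain $S_{i+1}$ by adding to $S_i$ the set that Lemma~\ref{lem:light} gives for this haven. Then every request with at most $d$ pairs and terminals in $G_{i+1}$ has a solution in $G_i$ of weight less than $1/d$. All strong components of $C-S_{d+1}$ other than $G_{d+1}$ have weight less than $w(C)/2$. Let $S$ consist of $S_{d+1}$ and the sets given by induction for these components.

Consider a linkage of at most $d$ strong paths in $C-S$. Each path lies in a strong component of $C-S_{d+1}$, and each such component is contained in $G_i$ or disjoint from it, for every $i$. Since $G_0\supseteq G_1\supseteq\ldots\supseteq G_{d+1}$, there is $i\leq d$ such that $G_i$ and $G_{i+1}$ contain the same paths of the linkage. Reroute these paths, if there are any, inside $G_i$ with total weight less than $1/d$. Every other path lies in a component of $C-S_{d+1}$ that is disjoint from $G_i$. Reroute within these components by induction. The reroutings take place in disjoint sets, so together they form the required linkage.

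In both cases $|S|\leq q+(j-1)\Lambda w(C)\leq j\Lambda w(C)$.
\end{clproof}

Apply Claim~\ref{clm:recursion} to $D$ with $j=\lfloor\log(d\tau^*)\rfloor+1$. If the resulting set $S$ missed a member of $\Ll$, it would miss a tidy member. The pieces of that member would have a rerouting of weight less than $1$. By Observation~\ref{obs:tidy}, some member of $\Ll$ would then have weight less than $1$, contrary to the choice of $w$. Thus $\tau\leq|S|\leq j\Lambda\tau^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Let $\Ll$ be the closed family given by Observation~\ref{obs:closed}. If it is empty, there is nothing to hit. Otherwise, suppose that $\nu<k$. Lemma~\ref{lem:packing} gives $\tau^*\in\Oh_{\alpha,h}(k\log k)$, and Lemma~\ref{lem:hitting} then gives $\tau\in\Oh_{\alpha,h}(k\log^2k)$.
\end{proof}

\section{Erd\H{o}s--P\'osa property for topological minors}\label{sec:unrooted}

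Finally, we prove Theorem~\ref{thm:unrooted}. Fix a nonempty digraph $H$ and put $h=\|H\|$ and $d=2\alpha h$. A \emph{copy} now means a topological minor copy of $H$. We save a logarithmic factor because, without roots, a haven of large order contains many copies by itself.

\begin{lemma}\label{lem:copies}
There is a positive integer $K'=K'(\alpha,h)$ such that for all $j\geq1$, every digraph $G$ with $\alpha(G)\leq\alpha$ and a haven of order $K'j$ contains $j$ disjoint copies.
\end{lemma}
\begin{proof}
Take $\delta$ and $c$ from Lemma~\ref{lem:routing} for $\eps=1/2$, and let $K'$ be even and sufficiently large. Repeated use of Lemma~\ref{lem:anchored} gives an anchored set $X$ of size $K'j/2$. By~\eqref{eq:anchored}, $G$ is $(\delta/4,\delta)$-unbreakable with respect to the indicator function of $X$. So there is $W\subseteq X$ with $|W|\geq K'j/4$ such that every request with terminals in $W$ and at most $c\delta K'j/8$ pairs has a solution. As $K'$ is large, this covers requests with $hj$ pairs, and $|W|>3h^2j+8\alpha h$.

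A \emph{star} consists of a center, $h$ of its out-neighbors and $h$ of its in-neighbors, all distinct. By Lemma~\ref{lem:degrees}, every set of more than $8\alpha h$ vertices contains a vertex with at least $2h$ out-neighbors and $2h$ in-neighbors in the set, and hence contains a star. So we can greedily pick disjoint stars in $W$, one for each vertex of the disjoint union of $j$ digraphs isomorphic to $H$. Form a request as follows. Take the pair $(v,v)$ for each center $v$. For each arc $(a,b)$ of the union, pair an unused out-neighbor in the star of $a$ with an unused in-neighbor in the star of $b$. This request has $hj$ pairs, and a solution gives $j$ disjoint copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
Suppose that $D$ contains a copy, but not $k$ disjoint copies. Let $\Ll$ be the closed family given by Observation~\ref{obs:closed} for all patterns isomorphic to $H$. Let $w$ be a fractional hitting set of total weight $\tau^*=\tau^*(\Ll)$. By Lemma~\ref{lem:packing}, $\tau^*\in\Oh_{\alpha,H}(k\log k)$. For an induced subgraph $C$ of $D$, let $\nu(C)$ be the maximum number of disjoint copies in $C$.

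While the current digraph has a strong component $C$ with $w(C)\geq1/d$, delete at most $K'(\nu(C)+1)$ vertices of $C$ so that all strong components of what remains of $C$ have weight at most $w(C)/2$. This is possible, since otherwise the components of weight more than $w(C)/2$ would form a haven of order $K'(\nu(C)+1)$ in $C$, contrary to Lemma~\ref{lem:copies}. When the process stops, all strong components have weight less than $1/d$. A tidy member avoiding the deleted vertices would consist of at most $d$ pieces, each of weight less than $1/d$, which is impossible. So by Observation~\ref{obs:tidy}, the deleted vertices meet all copies.

It remains to count them. Two treated components are either disjoint or nested, and in the latter case their weights differ by a factor of at least $2$. So for each integer $i\geq0$, the treated components with weight in $[2^i/d,2^{i+1}/d)$ are pairwise disjoint. There are at most $d\tau^*/2^i$ of them, and their values $\nu(C)$ sum to less than $k$. Only the values $i\leq\log(d\tau^*)$ occur. Hence the number of deleted vertices is at most
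\[K'\bigl(2d\tau^*+k\,(1+\log(d\tau^*))\bigr)\in\Oh_{\alpha,H}(k\log k).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon. Piercing $d$-intervals. \emph{Discrete \& Computational Geometry}, 19(3):333--334, 1998.

\bibitem{AKKW}
S.~A. Amiri, K.~Kawarabayashi, S.~Kreutzer, and P.~Wollan. The Erd\H{o}s--P\'osa property for directed graphs. arXiv:1603.02504, 2016.

\bibitem{BP}
\L.~Bo\.zyk and M.~Pilipczuk. On the Erd\H{o}s--P\'osa property for immersions and topological minors in tournaments. \emph{Discrete Mathematics \& Theoretical Computer Science}, 24(1), 2022.

\bibitem{CILNS}
V.~Campos, A.~Ibiapina, R.~Lopes, R.~Nogueira, and I.~Sau. Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem. arXiv:2611.34710, 2026.

\bibitem{CE}
C.~Chekuri and A.~Ene. The all-or-nothing flow problem in directed graphs with symmetric demand pairs. \emph{Mathematical Programming}, 154:249--272, 2015.

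\bibitem{CKS}
C.~Chekuri, S.~Khanna, and F.~B. Shepherd. Multicommodity flow, well-linked terminals, and routing problems. In \emph{Proceedings of STOC 2005}, pages 183--192, 2005.

\bibitem{CSS}
M.~Chudnovsky, A.~Scott, and P.~D. Seymour. Disjoint paths in unions of tournaments. \emph{Journal of Combinatorial Theory, Series B}, 135:238--255, 2019.

\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa. On independent circuits contained in a graph. \emph{Canadian Journal of Mathematics}, 17:347--352, 1965.

\bibitem{FoPi}
F.~V. Fomin and M.~Pilipczuk. On width measures and topological problems on semi-complete digraphs. \emph{Journal of Combinatorial Theory, Series B}, 138:78--165, 2019.

\bibitem{FS13}
A.~Fradkin and P.~D. Seymour. Tournament pathwidth and topological containment. \emph{Journal of Combinatorial Theory, Series B}, 103(3):374--384, 2013.

\bibitem{FS15}
A.~Fradkin and P.~D. Seymour. Edge-disjoint paths in digraphs with bounded independence number. \emph{Journal of Combinatorial Theory, Series B}, 110:19--46, 2015.

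\bibitem{JRST}
T.~Johnson, N.~Robertson, P.~D. Seymour, and R.~Thomas. Directed tree-width. \emph{Journal of Combinatorial Theory, Series B}, 82(1):138--154, 2001.

\bibitem{KKT}
K.~Kitsunai, Y.~Kobayashi, and H.~Tamaki. On the pathwidth of almost semicomplete digraphs. In \emph{Proceedings of ESA 2015}; arXiv:1507.01934.

\bibitem{Liu}
C.-H. Liu. Packing topological minors half-integrally. \emph{Journal of the London Mathematical Society}, 106(3):2193--2267, 2022.

\bibitem{Pok}
A.~Pokrovskiy. Highly linked tournaments. \emph{Journal of Combinatorial Theory, Series B}, 115:339--347, 2015.

\bibitem{R18}
J.-F. Raymond. Hitting minors, subdivisions, and immersions in tournaments. \emph{Discrete Mathematics \& Theoretical Computer Science}, 20(1), 2018.

\bibitem{RRST}
B.~A. Reed, N.~Robertson, P.~D. Seymour, and R.~Thomas. Packing directed circuits. \emph{Combinatorica}, 16(4):535--554, 1996.

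\bibitem{RS}
N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{Journal of Combinatorial Theory, Series B}, 41(1):92--114, 1986.

\bibitem{Tho}
C.~Thomassen. Connectivity in tournaments. In \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, pages 305--313. Academic Press, 1984.

\end{thebibliography}

\end{document}
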